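\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\wb}{\bar{w}}
\newcommand{\zb}{\bar{z}}
\newcommand{\nb}{\bar{n}}
\newcommand{\hb}{\bar{h}}
\newcommand{\F}{{}_2F_1}

\title{The momentum-space conformal bootstrap\\ in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a momentum-space crossing equation for conformal field theories in any dimension $d$, extending the equation found by Gillioz for $d=2$. It applies to any four scalar primaries, two of which carry light-like momenta. The blocks are given in closed form for every exchanged spin. We prove that both expansions converge absolutely after smearing, with tails that decay faster than any power, and that the equation is equivalent to position-space crossing. For $d>2$ the crossed channel is absent in an open kinematic region, which gives sum rules for a single channel. In $d=2$ we remove the earlier restrictions on the scaling dimensions, obtain a second equation, and find the kernel relating position- and momentum-space blocks in closed form.
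\end{abstract}

\tableofcontents

\section{Introduction}

The conformal bootstrap constrains a conformal field theory (CFT) by comparing two operator product expansions (OPE) of one correlation function~\cite{RRTV}. Minkowski momentum space is a natural setting for the OPE, because a conformal block there is a product of two 3-point functions~\cite{Mack,GLLM,Gpw}. The difficulty is to compare two channels, since Wightman functions with different orderings are different distributions.

In two dimensions, a bootstrap equation based on a smeared commutator was proposed in Ref.~\cite{GLLM}. Gillioz then found that two orderings can be equated directly when two of the momenta are light-like~\cite{G}. His derivation extracts a discontinuity of the retarded commutator block by block. It requires $\Delta_2+\Delta_3<2+\Delta_1+\Delta_4$, reaches identical operators only as a limit, and gives no equation when $\O_1=\O_4$. The extension to $d>2$ was left as an open problem. In that case, blocks are known when all four momenta are light-like~\cite{Glc}. For general momenta they are known in terms of vertex functions determined by a recursion in spin~\cite{Gpw}. To our knowledge, no crossing equation has been written for them.

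This paper solves the problem for scalar external operators in any $d$. We place two operators at null infinity, where their Fourier modes carry light-like momenta. Such modes were studied by Korchemsky, Sokatchev and Zhiboedov~\cite{KSZ}, who noted that they commute, following Ref.~\cite{shocks}, and computed their correlators in $\mathcal N=4$ super-Yang--Mills theory from Mellin amplitudes. The commutativity of light-ray operators is also known to give superconvergence and dispersive sum rules~\cite{shocks,CMRS,KZ}. Our contribution is the explicit block expansion of this commutator at finite frequency, for all $d$ and all exchanged spins, together with its convergence and completeness. The convergence proof follows the power-law strategy of Kravchuk, Qiao and Rychkov~\cite{KQR}.

\subsection*{Summary of results}

Consider four real scalar primaries $\O_i$ of dimensions $\Delta_i$ in a unitary CFT in $d\geq3$. For an exchanged primary of dimension $\Delta$ and spin $\ell$, we write
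\begin{equation}
\nu=\tfrac d2-1,\qquad \tau=\Delta-\ell,\qquad \lambda=\tau-\nu-1,\qquad
\sigma=\tfrac12\textstyle\sum_i\Delta_i-\nu-3 .
\end{equation}
The kinematic variables are two ratios $w,\wb\geq0$ of longitudinal momenta and a rescaled transverse momentum $k_\perp\in\mathbb R^{d-2}$, with $\eta=k_\perp^2$. Our main result is
\begin{equation}
\sum_\O C_{12\O}C_{34\O}\,S_{\Delta,\ell}(w,\wb,\eta)
=\sum_\O C_{13\O}C_{24\O}\,T_{\Delta,\ell}(w,\wb,\eta),
\label{eq:main}
\end{equation}
where
\begin{align}
S_{\Delta,\ell}&=(1-\eta)^\sigma\,
B^{12,43}\!\left(\frac{w-\eta}{1-\eta},\frac{\wb-\eta}{1-\eta},\eta\right),
\label{eq:S}\\
T_{\Delta,\ell}&=w^{1-\Delta_3}\,\wb^{1-\Delta_2}(w\wb-\eta)^\sigma\,
B^{13,42}\!\left(\frac{w-\eta}{w\wb-\eta},\frac{\wb-\eta}{w\wb-\eta},\frac{\eta}{w\wb}\right).
\label{eq:T}
\end{align}
The block $S$ is supported on $\eta\leq\min(w,\wb,1)$ and the block $T$ on $\eta\leq\min(w,\wb,w\wb)$. Both are built from the finite sum
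\begin{equation}
B^{12,43}(u_1,u_4,\eta)=\sum_{m=0}^\ell(-1)^{\ell-m}\mathcal N_m\,V^{12}_m(u_1)\,V^{43}_m(u_4)\,Q_m(\eta).
\label{eq:B}
\end{equation}
Here $Q_m(\eta)=\F(-m,m+2\nu-1;\nu;\eta)$ is a Gegenbauer polynomial, and
\begin{equation}
\mathcal N_m=\frac{\Gamma(\Delta+\ell)\Gamma(\Delta-\nu)\,(\Delta-1)_\ell^2\,(\nu)_\ell\,\ell!\,N_m}
{(\ell-m)!\,(2\nu)_{\ell+m}(\Delta-1)_m(\tau-2\nu)_{\ell-m}} .
\label{eq:N}
\end{equation}
The number $N_m$ is the dimension of the spin-$m$ representation of $O(d-1)$, namely $N_0=1$ and $N_m=(2m+2\nu-1)(2\nu)_{m-1}/m!$ for $m\geq1$.

The vertex function of a pair $(ab)$ of external operators depends on
\begin{equation}
\alpha=\tfrac12(\tau+\Delta_b-\Delta_a),\qquad
\beta=\tfrac12(\Delta_a+\Delta_b-\tau),\qquad
\gamma=\tfrac12(\tau+\Delta_a-\Delta_b).
\label{eq:abc}
\end{equation}
It is given by
\begin{equation}
V_m^{ab}(u)=\frac1{\Gamma(\gamma+\ell)}\sum_{j=0}^\ell\binom\ell j
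\frac{(\gamma-\nu)_j\,R_{jm}}{(\lambda+j)_j(\lambda+2j+1)_{\ell-j}}\;
v_{\alpha+j,\,\beta-j,\,\gamma-\nu+j}(u),
\label{eq:V}
\end{equation}
in terms of a Racah polynomial and a Gauss hypergeometric function:
\begin{align}
R_{jm}&={}_4F_3\!\left(\begin{matrix}j-\ell,\ m-\ell,\ -\ell-j-\lambda,\ 1-\ell-m-2\nu\\
-\ell,\ 2-\Delta-\ell,\ 1-\ell-\nu\end{matrix};1\right),
\label{eq:R}\\[1mm]
v_{\alpha,\beta,\gamma}(u)&=
\begin{cases}
\dfrac{u^{\beta+\gamma-1}}{\Gamma(\alpha)\Gamma(\beta+\gamma)}\,\F(1-\alpha,\gamma;\beta+\gamma;u),&0<u<1,\\[3mm]
\dfrac{u^{\beta-1}}{\Gamma(\beta)\Gamma(\alpha+\gamma)}\,\F(1-\beta,\gamma;\alpha+\gamma;u^{-1}),&u>1.
\end{cases}
\label{eq:v}
\end{align}
Non-integrable singularities, and operators at a unitarity bound, are defined by analytic continuation in the dimensions. The identity contributes when $\O_1=\O_3$ and $\O_2=\O_4$, through
\begin{equation}
T_{0,0}=\frac{\pi^\nu\,\delta(w)\,\delta(\wb)\,\delta^{d-2}(k_\perp)}{\Gamma(\Delta_1)\Gamma(\Delta_2)} .
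\label{eq:T0}
\end{equation}

Section~\ref{sec:crossing} proves eq.~\eqref{eq:main} in the following sense. After integration against any smooth function of $(w,\wb,k_\perp)$ with compact support, both sums converge absolutely and are equal. Operators with $\Delta\geq\Delta_*$ contribute $O(\Delta_*^{-n})$ for every $n$. There is no condition on the $\Delta_i$ beyond unitarity, and any of the operators may coincide. For $d=2$ the same proof gives the equation of Ref.~\cite{G} for scalars, together with a second equation, \eqref{eq:second}.

Section~\ref{sec:position} proves the converse: the momentum-space equation, imposed at all momenta, implies position-space crossing. For $d>2$, discarding the configurations in which a light-like momentum vanishes loses only finitely many constraints. We also sum the series for the kernel introduced in Ref.~\cite{G}.

Section~\ref{sec:sumrules} describes the sum rules in the region $w\wb<\eta<\min(w,\wb)$, where the right-hand side of eq.~\eqref{eq:main} vanishes, and tests the blocks in generalized free field theory. Technical steps are collected in two appendices.

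\section{The momentum-space crossing equation}
\label{sec:crossing}

We use the standard properties of a unitary CFT: crossing symmetry, the convergence of the OPE in radial quantization, and the fact that a conformal block is the projection of a correlator on one multiplet.

\subsection{Causality at null infinity}

The metric is mostly minus. We set $\xi_i=ix_i$, $\xi_{ij}=\xi_i-\xi_j$ and $D_{ij}=\xi_{ij}^2=-(x_i-x_j)^2$. The cross-ratios are
\begin{equation}
U=z\zb=\frac{D_{12}D_{34}}{D_{14}D_{23}},\qquad
V=(1-z)(1-\zb)=\frac{D_{13}D_{24}}{D_{14}D_{23}} .
\end{equation}
A multiplet in the channel $(12)(34)$ contributes $C_{12\O}C_{34\O}W^{1234}_{\Delta,\ell}$ to the correlator, where
\begin{equation}
W^{1234}_{\Delta,\ell}=\frac{g_{\Delta,\ell}(z,\zb)}{D_{12}^{(\Delta_1+\Delta_2)/2}D_{34}^{(\Delta_3+\Delta_4)/2}}
\left(\frac{D_{23}}{D_{13}}\right)^{\frac{\Delta_1-\Delta_2}2}
\left(\frac{D_{13}}{D_{14}}\right)^{\frac{\Delta_4-\Delta_3}2},
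\label{eq:W}
\end{equation}
and $g_{\Delta,\ell}\approx z^{\tau/2}\zb^{\tau/2+\ell}$ for $z\ll\zb\ll1$. Since $\O_2$ and $\O_3$ commute at space-like separation,
\begin{equation}
\sum_\O C_{12\O}C_{34\O}W^{1234}_{\Delta,\ell}=\sum_\O C_{13\O}C_{24\O}W^{1324}_{\Delta,\ell}.
\label{eq:poscrossing}
\end{equation}

Choose forward null vectors $n,\nb$ with $2n\cdot\nb=1$, and define
\begin{equation}
a_2=2n\cdot\xi_{12},\quad b_2=2n\cdot\xi_{24},\quad a_3=2\nb\cdot\xi_{13},\quad b_3=2\nb\cdot\xi_{34}.
\end{equation}
Now shift $x_2$ by $rn$ and $x_3$ by $\bar r\nb$, with $r,\bar r\to\infty$. The two points become space-like separated, with $D_{23}\approx r\bar r$. Also $D_{12}\approx-ira_2$, $D_{24}\approx irb_2$, $D_{13}\approx-i\bar ra_3$ and $D_{34}\approx i\bar rb_3$. The factors $r$, $\bar r$ and $\pm i$ cancel in the cross-ratios and multiply both sides of eq.~\eqref{eq:poscrossing} equally. The limit therefore amounts to the substitution
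\begin{equation}
\begin{gathered}
D_{12}=a_2,\quad D_{24}=b_2,\quad D_{13}=a_3,\quad D_{34}=b_3,\quad D_{23}=1,\\
D_{14}=(a_2+b_2)(a_3+b_3)+x_\perp^2,
\end{gathered}
\label{eq:subst}
\end{equation}
where $x_\perp$ is the part of $x_1-x_4$ transverse to $n$ and $\nb$. For positive $a_i,b_i$ and real $x_\perp$, the Cauchy--Schwarz inequality gives $\sqrt U+\sqrt V\leq1$. Hence $z,\zb\in(0,1)$, and eq.~\eqref{eq:poscrossing} holds after this substitution. This is the only fact about the limit that we use.

We define the momentum-space block $\mathcal S_{\Delta,\ell}$ by the Laplace transform
\begin{equation}
W^{1234}_{\Delta,\ell}=\int dk_1^+dk_4^+dk_1^-dk_4^-\frac{d^{d-2}k_\perp}{\pi^\nu}\,
e^{-k_1^+a_2-k_4^+b_2-k_1^-a_3-k_4^-b_3+2ik_\perp\cdot x_\perp}\,\mathcal S_{\Delta,\ell},
\label{eq:laplace}
\end{equation}
and $\mathcal T_{\Delta,\ell}$ in the same way from $W^{1324}_{\Delta,\ell}$. To interpret the variables, write $k_i=k_i^+n+k_i^-\nb+k_\perp$, so that $k_i^2=k_i^+k_i^--k_\perp^2$. The exponent is then
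\begin{equation}
-2k_1\cdot\xi_1+2(k_1^+-k_4^+)\,n\cdot\xi_2+2(k_1^--k_4^-)\,\nb\cdot\xi_3+2k_4\cdot\xi_4 .
\end{equation}
Up to a factor of 2, the state created by $\O_4$ has momentum $k_4$ and the state absorbed by $\O_1$ has momentum $k_1$. The operators $\O_2$ and $\O_3$ carry light-like momenta along $n$ and $\nb$. The intermediate momenta in the two orderings are
\begin{equation}
P=k_4^+n+k_1^-\nb+k_\perp,\qquad P'=k_1^+n+k_4^-\nb+k_\perp .
\label{eq:P}
\end{equation}

\subsection{Example: Gaussian correlators}
\label{sec:gauss}

Let $[dq]=dq^+dq^-d^{d-2}q_\perp/\pi^\nu$. The two elementary transforms are
\begin{equation}
a^{-\alpha}=\int_0^\infty\! d\omega\,e^{-\omega a}\frac{\omega^{\alpha-1}}{\Gamma(\alpha)},\qquad
(\xi^2)^{-\gamma}=\int[dq]\,e^{-2q\cdot\xi}\,\mathcal R_\gamma(q),\quad
\mathcal R_\gamma(q)=\frac{(q^2)^{\gamma-\nu-1}}{\Gamma(\gamma)\Gamma(\gamma-\nu)},
\label{eq:riesz}
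\end{equation}
where $\mathcal R_\gamma$ is supported in the forward cone. They give the transforms of the three Gaussian correlators:
\begin{itemize}
\item The t-channel identity $a_3^{-\Delta_1}b_2^{-\Delta_2}$ is supported at $k_1^+=k_4^-=k_\perp=0$. Setting $k_4^+=k_1^-=1$ gives eq.~\eqref{eq:T0}.
\item The s-channel identity $a_2^{-\Delta_1}b_3^{-\Delta_4}$ is supported at $k_4^+=k_1^-=k_\perp=0$.
\item The third pairing $D_{14}^{-\Delta_1}$ becomes $\delta(k_1^+-k_4^+)\,\delta(k_1^--k_4^-)\,\mathcal R_{\Delta_1}(k_1)$.
\end{itemize}

\subsection{Transform of the conformal blocks}
\label{sec:blocks}

We compute the block as a product of 3-point functions divided by a 2-point function, decomposed in spin as in Ref.~\cite{Gpw}. Let $\alpha,\beta,\gamma$ be the parameters \eqref{eq:abc} of the pair $(43)$, and $\alpha',\beta',\gamma'$ those of the pair $(12)$. We first assume that
\begin{equation}
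\alpha,\ \beta,\ \gamma-\alpha,\ \alpha',\ \beta',\ \gamma'-\alpha'\ >\ \ell+d .
\label{eq:range}
\end{equation}
Appendix~\ref{app:limit} shows that in this open range the factorization survives the limit to null infinity. It then extends the result to all unitary values of the dimensions.

\subsubsection*{The 2-point function}

With null polarization vectors $\zeta,\zeta'$, the 2-point function of the exchanged operator is
\begin{equation}
K(\xi;\zeta,\zeta')=\left[\frac{(2\zeta\cdot\xi)(2\zeta'\cdot\xi)}{\xi^2}-2\zeta\cdot\zeta'\right]^\ell(\xi^2)^{-\Delta}
=\int[dP]\,e^{-2P\cdot\xi}\,\widetilde K(P;\zeta,\zeta').
\label{eq:K}
\end{equation}
In the rest frame of $P$ we take $\zeta^0=\zeta'^0=1$, so that polarizations are points of the sphere $S^{d-2}$. The angle $\theta$ between two of them is given by
\begin{equation}
y(\zeta,\zeta')\equiv\sin^2\frac\theta2=\frac{(\zeta\cdot\zeta')P^2}{2(\zeta\cdot P)(\zeta'\cdot P)} .
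\end{equation}
The kernel $N_mQ_m(y)$ projects on harmonics of spin $m$, with respect to the normalized measure on the sphere. The transform $\widetilde K$ is classical~\cite{Dobrev}. In our normalization, derived in Appendix~\ref{app:sums}, it is
\begin{equation}
\widetilde K=\frac{4^\ell(P^2)^{\Delta-\nu-1}}{\Gamma(\Delta+\ell)\Gamma(\tau-\nu)}\,\F(-\ell,\Delta-1;\tau-\nu;y),
\label{eq:Ktilde}
\end{equation}
and its decomposition in spin is
\begin{equation}
\F(-\ell,\Delta-1;\tau-\nu;y)=\sum_{m=0}^\ell N_m\,r_{0m}\,Q_m(y),\quad
r_{0m}=\frac{\ell!\,(\nu)_\ell(\Delta-1)_m(\tau-2\nu)_{\ell-m}}{(\ell-m)!\,(\tau-\nu)_\ell(2\nu)_{\ell+m}} .
\label{eq:r0}
\end{equation}

\subsubsection*{The 3-point function}

Place the exchanged operator at $\xi_0$, and write $\xi=\xi_{04}$ and $a=2\nb\cdot\xi_{03}$. With $\O_3$ at null infinity, the 3-point structure is
\begin{equation}
\left[\frac{2\zeta\cdot\nb}{a}-\frac{2\zeta\cdot\xi}{\xi^2}\right]^\ell a^{-\alpha}\,b_3^{-\beta}\,(\xi^2)^{-\gamma}.
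\label{eq:3pt}
\end{equation}
We expand the bracket and transform each factor. Differentiating eq.~\eqref{eq:riesz} along $\zeta$ shows that $(2\zeta\cdot\xi)^i(\xi^2)^{-\gamma-i}$ is the transform of $(2\zeta\cdot q)^i\mathcal R_\gamma(q)/(\gamma)_i$. In terms of the variables $\omega_a,\omega_b,q$ conjugate to $a,b_3,\xi$, the structure \eqref{eq:3pt} becomes
\begin{equation}
\omega_a^{\alpha-1}\,\frac{\omega_b^{\beta-1}}{\Gamma(\beta)}\,\frac{(q^2)^{\gamma-\nu-1}}{\Gamma(\gamma-\nu)}
\sum_{i=0}^\ell\binom\ell i\frac{(2\omega_a\,\zeta\cdot\nb)^i(-2\zeta\cdot q)^{\ell-i}}{\Gamma(\alpha+i)\Gamma(\gamma+\ell-i)} .
\end{equation}
The momenta are $P=q+\omega_a\nb$ and $k_4=q+\omega_b\nb$. By Pfaff's transformation and $\alpha+\gamma=\tau$, the sum over $i$ equals
\begin{equation}
\frac{(-2\zeta\cdot P)^\ell}{\Gamma(\alpha)\Gamma(\gamma+\ell)}\,
\F\!\left(-\ell,\Delta-1;\alpha;\frac{\omega_a\,\zeta\cdot\nb}{\zeta\cdot P}\right).
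\end{equation}

One integral remains at fixed $P$ and $k_4$. Put $\omega_a=tP^2/P^+$ and $u=k_4^2/P^2$. Then $q^2=(1-t)P^2$ and $\omega_b=(t+u-1)P^2/P^+$. The argument of the hypergeometric function is $ty$, with $y=y(\zeta,\nb)$. With respect to the measure $[dP]\,dk_4^-$, the transform of eq.~\eqref{eq:3pt} is therefore
\begin{equation}
\frac{(-2\zeta\cdot P)^\ell}{\Gamma(\gamma+\ell)}\,(P^+)^{1-\Delta_3}(P^2)^{\Delta_3+\gamma-\nu-2}\,f(u,y),
\label{eq:vertex}
\end{equation}
where
\begin{equation}
f(u,y)=\int_0^1dt\,\frac{t^{\alpha-1}(1-t)^{\gamma-\nu-1}(t+u-1)_+^{\beta-1}}{\Gamma(\alpha)\Gamma(\gamma-\nu)\Gamma(\beta)}\,
\F(-\ell,\Delta-1;\alpha;ty).
\label{eq:f}
\end{equation}

\subsubsection*{Projection on spin}

Without the polynomial, eq.~\eqref{eq:f} is Euler's integral for the function \eqref{eq:v}:
\begin{equation}
v_{\alpha,\beta,\gamma}(u)=\int_0^1dt\,\frac{t^{\alpha-1}(1-t)^{\gamma-1}(t+u-1)_+^{\beta-1}}{\Gamma(\alpha)\Gamma(\gamma)\Gamma(\beta)} .
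\label{eq:veuler}
\end{equation}
To include the polynomial, we expand it in harmonics of $y$ and in the Jacobi polynomials for the weight $t^{\alpha-1}(1-t)^{\gamma-\nu-1}$. Appendix~\ref{app:sums} shows that
\begin{equation}
\F(-\ell,\Delta-1;\alpha;ty)=\sum_{j,m=0}^\ell r_{jm}\;\F(-j,j+\lambda;\alpha;t)\;N_mQ_m(y),
\label{eq:double}
\end{equation}
with coefficients that do not depend on the external dimensions:
\begin{equation}
r_{jm}=(-1)^{\ell+j+m}\,\frac{\ell!\,(\nu)_\ell(\Delta-1)_\ell}{(\ell-m)!\,(2\nu)_{\ell+m}}\binom\ell j
\frac{R_{jm}}{(\lambda+j)_j(\lambda+2j+1)_{\ell-j}} .
\label{eq:r}
\end{equation}
For $j=0$ they reduce to eq.~\eqref{eq:r0}. Rodrigues' formula reads
\begin{equation}
t^{\alpha-1}(1-t)^{\gamma-\nu-1}\,\F(-j,j+\lambda;\alpha;t)
=\frac1{(\alpha)_j}\,\partial_t^j\!\left[t^{\alpha+j-1}(1-t)^{\gamma-\nu+j-1}\right].
\end{equation}
We integrate by parts $j$ times. There are no boundary terms in the range \eqref{eq:range}, and we get
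\begin{equation}
f(u,y)=\sum_{m=0}^\ell N_m f_m(u)Q_m(y),\qquad
f_m=\sum_{j=0}^\ell(-1)^j(\gamma-\nu)_j\,r_{jm}\,v_{\alpha+j,\beta-j,\gamma-\nu+j}.
\label{eq:fm}
\end{equation}
Each term is a chiral vertex of the kind found in Ref.~\cite{GLLM}, with exchanged weight $\frac12(\tau-\nu)+j$. The same tower of $\ell+1$ weights is familiar from Metsaev's light-cone description of massive fields in anti-de Sitter space~\cite{Metsaev}.

\subsubsection*{The block}

The left vertex is the mirror image of eq.~\eqref{eq:vertex}, with $(4,3,\nb,P^+)$ replaced by $(1,2,n,P^-)$. The block is $(-1)^\ell$ times the contraction of the two vertices with $\widetilde K^{-1}$, the sign being fixed in Appendix~\ref{app:limit}. This contraction is diagonal in $m$. It leaves the projector $N_mQ_m$ evaluated at the angle between $n$ and $\nb$, for which
\begin{equation}
y(n,\nb)=\frac{P^2}{P^+P^-}=1-\eta,\qquad \eta=\frac{k_\perp^2}{P^+P^-}.
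\end{equation}
The powers of $P^2$ add up to $\ell+(\Delta_2+\Delta_3+\gamma+\gamma'-2\nu-4)-(\Delta-\nu-1)=\sigma$. Hence
\begin{equation}
\mathcal S_{\Delta,\ell}=(P^+)^{1-\Delta_3}(P^-)^{1-\Delta_2}(P^2)^\sigma\,
B^{12,43}\!\left(\frac{k_1^2}{P^2},\frac{k_4^2}{P^2},\frac{k_\perp^2}{P^+P^-}\right),
\label{eq:calS}
\end{equation}
with $k_1$, $k_4$ and $P$ in the forward cone, and
\begin{equation}
B^{12,43}=(-1)^\ell\frac{\Gamma(\Delta+\ell)\Gamma(\tau-\nu)}{\Gamma(\gamma+\ell)\Gamma(\gamma'+\ell)}
\sum_{m=0}^\ell\frac{N_m}{r_{0m}}\,f^{12}_m(u_1)\,f^{43}_m(u_4)\,Q_m(1-\eta).
\label{eq:Braw}
\end{equation}
Inserting eqs.~\eqref{eq:r0}, \eqref{eq:r} and \eqref{eq:fm}, and using $Q_m(1-\eta)=(-1)^mQ_m(\eta)$, gives eqs.~\eqref{eq:B}--\eqref{eq:V}.

\subsection{A crossing equation in $d$ dimensions}

The t-channel block follows by exchanging $(2,n)$ with $(3,\nb)$. The result is eq.~\eqref{eq:calS} with $P'$ in place of $P$ and $B^{13,42}$ in place of $B^{12,43}$. Section~\ref{sec:convergence} shows that eq.~\eqref{eq:poscrossing} can be transformed term by term, so that
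\begin{equation}
\sum_\O C_{12\O}C_{34\O}\,\mathcal S_{\Delta,\ell}=\sum_\O C_{13\O}C_{24\O}\,\mathcal T_{\Delta,\ell}
\label{eq:full}
\end{equation}
as distributions in $(k_1^\pm,k_4^\pm,k_\perp)\in\mathbb R^{d+2}$. For $k_4^+,k_1^->0$, define
\begin{equation}
w=\frac{k_1^+}{k_4^+},\qquad \wb=\frac{k_4^-}{k_1^-},\qquad \eta=\frac{k_\perp^2}{k_4^+k_1^-}.
\end{equation}
All terms then contain the same powers of $k_4^+$ and $k_1^-$, and we may set both to one. This gives eqs.~\eqref{eq:main}--\eqref{eq:T}.

\subsection{The crossing equation in 2d}
\label{sec:2d}

For $d=2$ there is no transverse momentum, and the sphere of polarizations consists of the two points $n$ and $\nb$. For $\ell>0$ each of them describes its own multiplet. Take $\zeta\propto n$. The 2-point function and the left vertex then have $y=0$. The right vertex has $y=1$, where the polynomial in eq.~\eqref{eq:f} is the single Jacobi polynomial $j=\ell$.

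With $h=\tau/2$, $\hb=\tau/2+\ell$ and $h_i=\Delta_i/2$, the blocks become $S_h(w)S_{\hb}(\wb)$ and $T_h(w)T_{\hb}(\wb)$, where
\begin{align}
S_h(w)&=\frac{\Gamma(2h)}{\Gamma(h+h_4-h_3)}\;v_{h+h_2-h_1,\,h_1+h_2-h,\,h+h_1-h_2}(w),\\
T_h(w)&=\frac{\Gamma(2h)\,w^{h_1+h_2-h_3+h_4-2}}{\Gamma(h+h_1-h_3)}\;v_{h+h_2-h_4,\,h_2+h_4-h,\,h+h_4-h_2}(w^{-1}).
\end{align}
In the factors that depend on $\wb$, each $h_i$ is replaced by $h_{5-i}$. The other polarization exchanges $h$ and $\hb$. For $w,\wb<1$ these are exactly the blocks of Ref.~\cite{G}, including their normalization.

\subsubsection*{A second equation}

The region $w<1<\wb$ was not considered in Ref.~\cite{G}. For identical operators of weight $h_\phi$ we have $S_h(1/w)=w^{2-2h_\phi}T_h(w)$, and likewise with $S$ and $T$ exchanged. Inverting $\wb$ therefore gives
\begin{equation}
\sum_\O C_{\phi\phi\O}^2\left[S_h(w)T_{\hb}(\wb)-T_h(w)S_{\hb}(\wb)\right]=0,\qquad w,\wb\in(0,1).
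\label{eq:second}
\end{equation}

\subsubsection*{The case $\O_1=\O_4$}

Our derivation also covers $\O_1=\O_4$ and $\O_2=\O_3$. Ref.~\cite{G} concluded that the equation fails in this case, because a projection on Jacobi polynomials is violated in generalized free field theory. That correlator is the third example of Section~\ref{sec:gauss}, whose transform is concentrated at $w=\wb=1$. The Jacobi projection is cut off sharply at this point, so it is not a smooth test function. The equation itself holds.

\subsection{Convergence}
\label{sec:convergence}

Let $\rho=z/(1+\sqrt{1-z})^2$, define $\bar\rho$ in the same way, and set $\varrho=\max(|\rho|,|\bar\rho|)$. We use the following known result~\cite{PRER,KQR}. For $\varrho<1$, radial quantization gives
\begin{equation}
C_{12\O}C_{34\O}\,g_{\Delta,\ell}=\Phi(\rho,\bar\rho)\sum_{E,J}c^\O_{E,J}\,\rho^{\frac{E+J}2}\bar\rho^{\frac{E-J}2},
\qquad
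\sum_{\O,E,J}|c^\O_{E,J}|\,\varrho^E\leq\frac{c}{(1-\varrho)^{n_0}} .
\label{eq:radial}
\end{equation}
Here $E\in\Delta+\mathbb N$ and $|J|\leq E$. The prefactor $\Phi$ is a product of real powers of $1\pm\rho$ and $1\pm\bar\rho$. Both $\Phi$ and $n_0$ depend only on the $\Delta_i$. For mixed correlators the bound follows from the reflection-positive case by the Cauchy--Schwarz inequality. The t channel obeys the same statement with $z\to1-z$ and $\zb\to1-\zb$.

\subsubsection*{The cross-ratios avoid the cuts}

Let the $a_i,b_i$ have positive real parts and let $x_\perp$ be real. A product of two numbers with positive real parts never lies in $(-\infty,0]$. Hence $D_{14}\neq0$, so $U$ and $V$ are finite and non-zero, and $z,\zb\neq0,1$.

Both $z$ and $\zb$ solve $U/z+V/(1-z)=1$. With eq.~\eqref{eq:subst} and $s=z/(z-1)$, this equation factorizes:
\begin{equation}
(a_2+s\,b_2)(a_3+s^{-1}b_3)=-x_\perp^2 .
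\label{eq:factor}
\end{equation}
If $z$ were real and outside $[0,1]$, then $s$ would be positive and both factors would have positive real parts, which is impossible. Thus $\varrho<1$ in both channels. Both sides of eq.~\eqref{eq:poscrossing} converge locally uniformly in the $a_i,b_i$, and by analyticity they agree on the whole domain.

\subsubsection*{A polynomial bound}

Fix the real parts of the $a_i,b_i$ to 1, and collect their imaginary parts and $x_\perp$ into $Y\in\mathbb R^{d+2}$. The functions $(1-\varrho)^{-1}$ and $|D_{14}|^{\pm1}$ are continuous and semi-algebraic in $Y$. Every such function on $\mathbb R^{d+2}$ is bounded by a polynomial~\cite[Prop.~2.6.2]{BCR}. In particular $1-\varrho\geq c_1(1+|Y|)^{-n_1}$ with $c_1>0$.

For $E\geq\Delta_*$ we have $\varrho^E\leq\varrho^{\Delta_*/2}(\sqrt\varrho)^E$. Applying eq.~\eqref{eq:radial} at $\sqrt\varrho$ gives
\begin{equation}
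\sum_{\Delta\geq\Delta_*}\left|C_{12\O}C_{34\O}W^{1234}_{\Delta,\ell}(Y)\right|
\leq c_2(1+|Y|)^{n_2}\exp\!\left[-\frac{c_1\Delta_*}{2(1+|Y|)^{n_1}}\right],
\label{eq:bound}
\end{equation}
and likewise in the t channel.

\subsubsection*{Smearing}

By eq.~\eqref{eq:laplace}, $W^{1234}_{\Delta,\ell}(Y)$ is the Fourier transform of $e^{-\kappa}\mathcal S_{\Delta,\ell}$, where $\kappa=k_1^++k_1^-+k_4^++k_4^-$. If $\varphi$ is smooth with compact support, then so is $e^\kappa\varphi$. Therefore
\begin{equation}
\langle\mathcal S_{\Delta,\ell},\varphi\rangle=\int dY\,W^{1234}_{\Delta,\ell}(Y)\,\widehat\varphi(Y),
\label{eq:pairing}
\end{equation}
where $\widehat\varphi$, the inverse Fourier transform of $e^\kappa\varphi$, is a Schwartz function.

The bound \eqref{eq:bound} with $\Delta_*=0$ shows that the sum over $\O$ converges absolutely and commutes with this integral. Eq.~\eqref{eq:full} then follows from eq.~\eqref{eq:poscrossing}. Using $e^{-s}\leq n!\,s^{-n}$ in the same bound shows that the tail is $O(\Delta_*^{-n})$ for every $n$. This completes the proof of the main result.

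\section{Connection with position space}
\label{sec:position}

\subsection{Completeness}

Take s- and t-channel data that obey the bound \eqref{eq:radial}, but do not assume that they satisfy crossing. After the substitution \eqref{eq:subst}, the difference between the two sides of eq.~\eqref{eq:poscrossing} has the form
\begin{equation}
\mathcal E=a_2^{\,p}\,a_3^{\,q}\,D_{14}^{-\Delta_4}\,\mathcal F(U,V),
\end{equation}
with $p=\frac12(\Delta_3+\Delta_4-\Delta_1-\Delta_2)$ and $q=\frac12(\Delta_2+\Delta_4-\Delta_1-\Delta_3)$. Position-space crossing is the statement $\mathcal F=0$.

Suppose that eq.~\eqref{eq:full} holds. Then $\int dY\,\mathcal E\,\widehat\varphi=0$ for all $\varphi$. The functions $\widehat\varphi$ are dense in Schwartz space, so $\mathcal E(Y)=0$, and $\mathcal E$ vanishes identically by analyticity. At $x_\perp=0$, eq.~\eqref{eq:factor} gives $z=a_2/(a_2+b_2)$ and $\zb=b_3/(a_3+b_3)$, which take all values in $(0,1)$. Hence $\mathcal F=0$, and the two crossing equations are equivalent.

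\subsubsection*{Non-zero light-like momenta}

Now impose eq.~\eqref{eq:full} only away from the hyperplanes $k_1^+=k_4^+$ and $k_1^-=k_4^-$, on which $\O_2$ or $\O_3$ has zero momentum. We claim that for $d>2$ the function $\mathcal F$ then lies in a finite-dimensional space, which depends only on $d$ and the $\Delta_i$.

By eq.~\eqref{eq:bound}, the transform of $\mathcal E$ has finite order, bounded in terms of $d$ and the $\Delta_i$. It is supported on the two hyperplanes, so it is annihilated by $(k_1^+-k_4^+)^M(k_1^--k_4^-)^M$ as soon as $M$ exceeds this order~\cite[Thm.~2.3.3]{Hormander}. Put $a_2=1-b_2=s$, $b_3=1-a_3=t$ and $\epsilon=(1+x_\perp^2)^{-1}$. In position space the condition reads
\begin{equation}
\partial_s^M\partial_t^M\left[s^p(1-t)^q\,\mathcal F\big(\epsilon st,\ \epsilon(1-s)(1-t)\big)\right]=0,
\qquad 0<\epsilon\leq1 .
\end{equation}

Fix a point with $U,V>0$ and $\sqrt U+\sqrt V<1$. For each $\epsilon$ close to 1, the variables $s$ and $t$ are the two distinct roots of $U/s+V/(1-s)=\epsilon$. We obtain a linear differential equation of order $2M$ for $\mathcal F$ near that point, with principal part proportional to
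\begin{equation}
\big[t\,\partial_U-(1-t)\partial_V\big]^M\big[s\,\partial_U-(1-s)\partial_V\big]^M .
\end{equation}
Two different values of $\epsilon$ have disjoint roots, so their principal parts are coprime binary forms of degree $2M$. By Sylvester's resultant criterion, they generate all forms of degree $4M-1$. Every derivative of $\mathcal F$ of order at least $4M-1$ is therefore a linear combination of lower ones. The analytic function $\mathcal F$ is fixed by finitely many Taylor coefficients, which proves the claim.

The transverse direction is essential to this argument. In $d=2$ only $\epsilon=1$ is available, and the solutions of the differential equation contain arbitrary functions of one variable.

\subsection{The integral kernel in closed form}

For identical operators in $d=2$, Ref.~\cite{G} related $S_h$ and $T_h$ to the discontinuities of the position-space block across its two cuts,
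\begin{align}
f_h^+(x)&=\frac{\Gamma(2h)}{\Gamma(h)^2}(1-x)^{2h_\phi}\,\F(1-h,h;1;x),\\
f_h^-(x)&=\frac{x^{h-2h_\phi}(1-x)^{2h_\phi}}{\Gamma(2h_\phi-h)\Gamma(1-2h_\phi+h)}\,\F(h,h;2h;x).
\end{align}
The relations are $S_h=\int_0^1dx\,\mathcal Kf_h^+$ and $T_h=\int_0^1dx\,\mathcal Kf_h^-$. The kernel was given as the series
\begin{equation}
\mathcal K(w,x)=\frac{w^{2h_\phi-1}}{(1-x)^{2h_\phi}}\sum_{j=0}^\infty\frac{(2j+1)\,j!}{\Gamma(2h_\phi+j)}\,
P_j^{(2h_\phi-1,1-2h_\phi)}(1-2w)\,P_j(1-2x),
\label{eq:Kseries}
\end{equation}
whose sum was left open except at $h_\phi=\frac12$. As a distribution, it is
\begin{equation}
\mathcal K(w,x)=\frac{(w-x)_+^{2h_\phi-2}}{\Gamma(2h_\phi-1)\,(1-x)^{2h_\phi}} .
\label{eq:Kclosed}
\end{equation}

To see this, let $I$ be the Riemann--Liouville integral with kernel $(w-x)_+^{2h_\phi-2}/\Gamma(2h_\phi-1)$. It maps $x^s$ to $w^{s+2h_\phi-1}\,\Gamma(s+1)/\Gamma(s+2h_\phi)$. Applying it to $P_j(1-2x)=\F(-j,j+1;1;x)$ gives a case of Bateman's formula~\cite{AAR},
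\begin{equation}
I\big[P_j(1-2x)\big](w)=\frac{j!\,w^{2h_\phi-1}}{\Gamma(2h_\phi+j)}\,P_j^{(2h_\phi-1,1-2h_\phi)}(1-2w).
\end{equation}
Up to the factor $(1-x)^{-2h_\phi}$, the series \eqref{eq:Kseries} is thus $I$ applied to the completeness relation of the Legendre polynomials. This proves eq.~\eqref{eq:Kclosed}. As a check, applying $I$ term by term to the series of $(1-x)^{-2h_\phi}f_h^\pm$ returns $S_h$ and $T_h$.

\section{Sum rules}
\label{sec:sumrules}

\subsection{Zeros and single-channel constraints}

For $u>1$, the $j$-th term of eq.~\eqref{eq:V} contains the factor $1/\Gamma(\beta-j)$. The whole vertex therefore vanishes at the double-twist values $\tau=\Delta_a+\Delta_b+2n$, with $n=0,1,2,\ldots$

When $w,\wb<1$, both mass ratios in eq.~\eqref{eq:T} exceed 1. For identical operators the t-channel block then has double zeros on all double-twist operators. When $w<1<\wb$, one mass ratio exceeds 1 in each channel, and both blocks vanish on these operators.

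A new possibility appears for $d>2$. The transverse momentum can make $P'$ space-like while $k_1$, $k_4$ and $P$ remain time-like. No state propagates in the t channel, and eq.~\eqref{eq:main} becomes
\begin{equation}
\sum_\O C_{12\O}C_{34\O}\,B^{12,43}(u_1,u_4,\eta)=0
\qquad\text{for}\quad \frac{u_1u_4}{(1-u_1)(1-u_4)}<\eta<1,
\label{eq:window}
\end{equation}
with $u_1,u_4\in(0,1)$. Here we used $w\wb-\eta=(1-\eta)\left[u_1u_4-\eta(1-u_1)(1-u_4)\right]$. These sum rules involve neither the identity nor any t-channel data. They do not hold block by block, since each block is real-analytic for $u_1,u_4,\eta\in(0,1)$.

\subsection{Conserved currents}

Take $\Delta_1=\Delta_2$, $\Delta_3=\Delta_4$ and $\tau\to2\nu$. The factor $(\gamma-\nu)_j$ vanishes for $j>0$, and $r_{0m}$ vanishes for $m<\ell$. Both vertices with $m<\ell$ are therefore $O(\tau-2\nu)$, which more than cancels the simple pole of $\mathcal N_m$. Only $j=0$ and $m=\ell$ remain, and for all $u_1,u_4>0$
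\begin{equation}
B^{12,43}=\frac{\Gamma(2\nu+2\ell)}{\Gamma(\nu)\Gamma(\nu+\ell)^2}\;
\frac{u_1^{\Delta_1-\nu-1}}{\Gamma(\Delta_1-\nu)}\;\frac{u_4^{\Delta_4-\nu-1}}{\Gamma(\Delta_4-\nu)}\;Q_\ell(\eta).
\end{equation}
In particular, the energy-momentum tensor contributes an elementary function to eq.~\eqref{eq:window} in every dimension. Other operators in the same channel must cancel it.

\subsection{Generalized free field theory}

We test the normalization for all $d$ and $\ell$ against a known result. Take generalized free fields $\O_1=\O_3$ and $\O_2=\O_4$. The t channel contains only the identity. The s channel contains operators with $\tau=\Delta_1+\Delta_2+2n$, for which $\beta=-n$. Their blocks are supported in $w,\wb,\eta\leq1$, so any polynomial in $\eta$, cut off smoothly outside this region, is an admissible test function.

By eq.~\eqref{eq:veuler}, the $j$-th term of a vertex is the $(n+j)$-th derivative in $u$ of a function with compact support. Its integral over $u$ vanishes unless $n=j=0$, in which case it equals $1/\Gamma(\tau-\nu)$. Eqs.~\eqref{eq:Braw} and \eqref{eq:r0} then give
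\begin{equation}
\int dw\,d\wb\;S_{\Delta,\ell}=\delta_{n0}\,
\frac{\Gamma(\tau+2\ell)\,(\nu)_\ell\,(1-\eta)^{\tau-\nu-1}}{\Gamma(\Delta_1+\ell)\Gamma(\Delta_2+\ell)\Gamma(\tau-\nu+\ell)}\,J_\ell(\eta),
\end{equation}
where $J_\ell(\eta)=\F(-\ell,\ell+\tau-1;\nu;\eta)$. The transverse measure is $\eta^{\nu-1}d\eta/\Gamma(\nu)$, and these Jacobi polynomials obey
\begin{equation}
\int_0^1\frac{d\eta}{\Gamma(\nu)}\,\eta^{\nu-1}(1-\eta)^{\tau-\nu-1}J_\ell J_{\ell'}
=\frac{\delta_{\ell\ell'}\,\ell!\,\Gamma(\tau-\nu+\ell)}{(\nu)_\ell\,(2\ell+\tau-1)\,\Gamma(\ell+\tau-1)} .
\end{equation}
The test function $J_\ell$ thus isolates a single operator. The identity \eqref{eq:T0} contributes $1/[\Gamma(\Delta_1)\Gamma(\Delta_2)]$, and so
\begin{equation}
C_{12\O}^2=\frac{(\Delta_1)_\ell(\Delta_2)_\ell}{\ell!\,(\Delta_1+\Delta_2+\ell-1)_\ell}.
\end{equation}
The dependence on $d$ has cancelled, and we recover the leading-twist coefficients of Ref.~\cite{FK}.

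\section{Conclusions}

The momentum-space crossing equation exists in every dimension. Its blocks have the same form in even and odd $d$, it converges after smearing, and it carries the same information as the position-space equation.

Three questions remain open. First, we have treated scalar external operators only, whereas Ref.~\cite{G} allows spin in $d=2$. Second, we have not proved point-wise convergence in any region for $d>2$. Third, we have not constructed test functions dual to all double-twist operators. Position-space functionals are available in higher dimensions~\cite{MRZ,Paulos,GZ}, and it would be useful to know whether eq.~\eqref{eq:B} simplifies their evaluation.

\appendix

\section{The limit to null infinity}
\label{app:limit}

This appendix justifies the factorization used in Section~\ref{sec:blocks} and removes the condition \eqref{eq:range}.

\subsubsection*{Factorization at finite points}

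A state $\Psi$ of the multiplet is described by a wave function $\Psi(P,\zeta)$, whose Laplace transform is the overlap of $\Psi$ with $\O(\xi_0,\zeta)$. The scalar product is the integral over $[dP]$ of the contraction with $\widetilde K^{-1}$~\cite{Mack,Gpw}.

Take real $\xi_1,\xi_2$ in the forward cone and real $\xi_3,\xi_4$ in the backward cone. Let $\Psi_{43}$ be the state with overlap
\begin{equation}
\left[\frac{2\zeta\cdot\xi_{03}}{\xi_{03}^2}-\frac{2\zeta\cdot\xi_{04}}{\xi_{04}^2}\right]^\ell(\xi_{03}^2)^{-\alpha}(\xi_{04}^2)^{-\gamma},
\label{eq:overlap}
\end{equation}
and let $\Psi_{12}$ be its mirror image. Projection on the multiplet gives
\begin{equation}
D_{12}^{\beta'}D_{34}^{\beta}\,W^{1234}_{\Delta,\ell}=(-1)^\ell\langle\Psi_{12},\Psi_{43}\rangle .
\label{eq:scalarproduct}
\end{equation}
To fix the constant, take $\xi_{12}$ and $\xi_{34}$ small and null. Eq.~\eqref{eq:overlap} reduces to $K(\xi_{04};\zeta,\xi_{34})$. The scalar product becomes $K(\xi_{14};\xi_{12},\xi_{34})\approx(V-1)^\ell D_{14}^{-\tau}=(-\zb)^\ell D_{14}^{-\tau}$, which matches eq.~\eqref{eq:W} with the stated sign.

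\subsubsection*{The limit}

Replace $\xi_3$ by $\xi_3-\bar r\nb$ with $\bar r>0$. By eq.~\eqref{eq:riesz}, the wave function of $\Psi_{43}$ is a finite linear combination of the integrals
\begin{equation}
\int[dq]\,(\zeta\cdot q)^i\big(\zeta\cdot(P-q)\big)^{\ell-i}\,\mathcal R_\alpha(q)\,\mathcal R_\gamma(P-q)\,
e^{2q\cdot(\xi_3-\bar r\nb)+2(P-q)\cdot\xi_4}.
\end{equation}
Both $q$ and $P-q$ are forward. Their products with $\zeta$ are thus at most $\zeta\cdot P$, and $\mathcal R_\gamma(P-q)\leq\mathcal R_\gamma(P)$ in the range \eqref{eq:range}. Choose a small forward time-like vector $\varepsilon$ such that $\xi_3+\varepsilon$ and $\xi_4+\varepsilon$ are still backward. Then
\begin{equation}
\bar r^{\,\alpha}\,|\Psi_{43}(P,\zeta)|\leq c\,(\zeta\cdot P)^\ell\,\mathcal R_\gamma(P)\,e^{-2P\cdot\varepsilon}
\left[\frac{\bar r}{(\bar r\nb-\xi_3-\varepsilon)^2}\right]^\alpha .
\end{equation}
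The last factor is bounded in $\bar r$. By eq.~\eqref{eq:Ktilde}, the squared norm is bounded by a multiple of $\int[dP]\,(P^2)^{\gamma-\alpha-\nu-1}e^{-4P\cdot\varepsilon}$, which is finite.

The states $\bar r^{\,\alpha}\Psi_{43}$ are therefore bounded in norm. Their overlaps with the states created by $\O(\xi_0,\zeta)$, which span a dense subspace, converge to $b_3^\beta$ times eq.~\eqref{eq:3pt}. Hence they converge weakly. The same holds for $r^{\alpha'}\Psi_{12}$ under $\xi_2\to\xi_2+rn$. We can thus take the two limits in succession on the right-hand side of eq.~\eqref{eq:scalarproduct}.

The left-hand side involves the block only through $U^{-\tau/2}g_{\Delta,\ell}$, which is analytic near $U=0$, $V=1$. If $\xi_{12}$ and $\xi_{34}$ are small before the shift, the cross-ratios stay near this point for all $r,\bar r$, and they tend to the values given by eq.~\eqref{eq:subst}. Multiplying the limit by $a_2^{-\beta'}b_3^{-\beta}$ proves that eq.~\eqref{eq:calS} satisfies eq.~\eqref{eq:laplace} on an open set. By analyticity it does so for all $a_i,b_i$ with positive real parts and all real $x_\perp$.

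\subsubsection*{Continuation in the dimensions}

Pair eq.~\eqref{eq:calS} with a Schwartz function $\varphi$. After averaging over transverse rotations, $\varphi$ is a smooth function of $k_\perp^2$. Use eq.~\eqref{eq:veuler} for both vertices and change variables to
\begin{equation}
k_4^-=\omega+P^-(1-t+t\eta),\qquad k_1^+=\omega'+P^+(1-t'+t'\eta),\qquad k_\perp^2=\eta P^+P^- .
\end{equation}
The pairing becomes a finite sum, with meromorphic coefficients, of integrals of $Q_m(\eta)\varphi$ against the weights
\begin{multline}
(P^+)^{\gamma+j'-1}(P^-)^{\gamma'+j-1}\,\omega^{\beta-j-1}\,\omega'^{\,\beta'-j'-1}\,\eta^{\nu-1}(1-\eta)^{\tau-\nu+j+j'-1}\\
\times t^{\alpha+j-1}(1-t)^{\gamma-\nu+j-1}\,t'^{\,\alpha'+j'-1}(1-t')^{\gamma'-\nu+j'-1},
\end{multline}
over $P^\pm,\omega,\omega'>0$ and $\eta,t,t'\in(0,1)$. For $d=2$ the integral over $\eta$ is absent.

These weights are products of powers of independent variables. Integration by parts continues the pairing meromorphically in $\Delta$ and the $\Delta_i$. This defines a tempered distribution with the same support, equal to eq.~\eqref{eq:calS} wherever that expression is smooth.

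Both sides of eq.~\eqref{eq:laplace} are now meromorphic in the dimensions and agree in the range \eqref{eq:range}, so they agree everywhere. The Laplace transform is injective, so $\mathcal S_{\Delta,\ell}$ has no pole where the position-space block is regular. This covers all operators above the unitarity bounds. At a bound, one fixes the external dimensions to the values for which the block is finite and takes the limit in $\Delta$.

\section{Hypergeometric sums}
\label{app:sums}

This appendix proves eqs.~\eqref{eq:Ktilde}, \eqref{eq:r0} and \eqref{eq:r}. The classical identities that we use can be found in Ref.~\cite{AAR}.

\subsubsection*{Proof of the 2-point formula}

Multiplication by $2\zeta\cdot\xi$ acts in momentum space as $\zeta\cdot\partial_P$. Expanding eq.~\eqref{eq:K} gives
\begin{equation}
\widetilde K=\sum_{i=0}^\ell\binom\ell i\frac{(-2\zeta\cdot\zeta')^{\ell-i}}{\Gamma(\Delta+i)}\,
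(\zeta\cdot\partial_P)^i\,\frac{(2\zeta'\cdot P)^i(P^2)^{\Delta-\nu-1}}{\Gamma(\Delta-\nu)} .
\end{equation}
Collect the terms in which $s$ derivatives act on the power of $P^2$. The Chu--Vandermonde formula gives
\begin{equation}
\sum_{i=s}^\ell\binom\ell i\binom is\frac{i!}{s!}\frac{(-1)^{\ell-i}}{\Gamma(\Delta+i)}
=(-1)^{\ell-s}\binom\ell s\frac{(\Delta-1)_{\ell-s}}{\Gamma(\Delta+\ell)} .
\end{equation}
This coefficient multiplies $(2\zeta\cdot\zeta')^{\ell-s}(4\,\zeta\cdot P\,\zeta'\cdot P)^s(P^2)^{\Delta-\nu-1-s}/\Gamma(\Delta-\nu-s)$. The sum over $\ell-s$ is the series \eqref{eq:Ktilde}.

\subsubsection*{Proof of the double expansion}

The measure on the sphere is proportional to $[y(1-y)]^{\nu-1}dy$. Rodrigues' formula and orthogonality give the standard expansions of a monomial,
\begin{equation}
y^i=\sum_{m=0}^i\frac{(-i)_m(\nu)_i}{(2\nu)_{i+m}}\,N_mQ_m(y),\qquad
\frac{t^i}{(\alpha)_i}=\sum_{j=0}^i\frac{(-i)_j(2j+\lambda)}{j!\,(j+\lambda)_{i+1}}\,\F(-j,j+\lambda;\alpha;t).
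\end{equation}
Inserting them in the left-hand side of eq.~\eqref{eq:double}, we obtain
\begin{equation}
r_{jm}=\frac{2j+\lambda}{j!}\sum_{i=\max(j,m)}^\ell A_i,\qquad
A_i=\frac{(-\ell)_i(\Delta-1)_i(\nu)_i(-i)_j(-i)_m}{i!\,(j+\lambda)_{i+1}(2\nu)_{i+m}} .
\label{eq:rsum}
\end{equation}
The ratio of successive terms, counted downwards from $i=\ell$, is
\begin{equation}
\frac{A_{\ell-s-1}}{A_{\ell-s}}=
\frac{(s+j-\ell)(s+m-\ell)(s-\ell-j-\lambda)(s+1-\ell-m-2\nu)}{(s+1)(s-\ell)(s+2-\Delta-\ell)(s+1-\ell-\nu)} .
\end{equation}
The sum therefore equals $A_\ell R_{jm}$, which gives eq.~\eqref{eq:r}.

For $j=0$, eq.~\eqref{eq:rsum} is also the spin-$m$ coefficient of $\F(-\ell,\Delta-1;\tau-\nu;y)$, because $\lambda/(\lambda)_{i+1}=1/(\tau-\nu)_i$. Summing upwards from $i=m$ instead, we find
\begin{equation}
r_{0m}=\frac{\ell!\,(\Delta-1)_m(\nu)_m}{(\ell-m)!\,(\tau-\nu)_m(2\nu)_{2m}}\;
{}_3F_2\!\left(\begin{matrix}m-\ell,\ \Delta-1+m,\ \nu+m\\ \tau-\nu+m,\ 2\nu+2m\end{matrix};1\right).
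\end{equation}
By Saalsch\"utz's theorem, the last factor is
\begin{equation}
\frac{(\tau-2\nu)_{\ell-m}\,(\nu+m)_{\ell-m}}{(2\nu+2m)_{\ell-m}\,(\tau-\nu+m)_{\ell-m}},
\end{equation}
which proves eq.~\eqref{eq:r0}.

\begin{thebibliography}{99}

\bibitem{RRTV} R.~Rattazzi, V.~S.~Rychkov, E.~Tonni and A.~Vichi, ``Bounding scalar operator dimensions in 4D CFT,'' arXiv:0807.0004.

\bibitem{Mack} G.~Mack, ``Convergence of operator product expansions on the vacuum in conformal invariant quantum field theory,'' Commun.\ Math.\ Phys.\ \textbf{53} (1977) 155.

\bibitem{GLLM} M.~Gillioz, X.~Lu, M.~A.~Luty and G.~Mikaberidze, ``Convergent momentum-space OPE and bootstrap equations in conformal field theory,'' arXiv:1912.05550.

\bibitem{Gpw} M.~Gillioz, ``Conformal partial waves in momentum space,'' arXiv:2012.09825.

\bibitem{G} M.~Gillioz, ``The momentum-space conformal bootstrap in 2d,'' arXiv:2502.21227.

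\bibitem{Glc} M.~Gillioz, ``Momentum-space conformal blocks on the light cone,'' arXiv:1807.07003.

\bibitem{KSZ} G.~P.~Korchemsky, E.~Sokatchev and A.~Zhiboedov, ``Generalizing event shapes: In search of lost collider time,'' arXiv:2106.14899.

\bibitem{shocks} M.~Kolo\u{g}lu, P.~Kravchuk, D.~Simmons-Duffin and A.~Zhiboedov, ``Shocks, superconvergence, and a stringy equivalence principle,'' arXiv:1904.05905.

\bibitem{CMRS} S.~Caron-Huot, D.~Maz\'a\v{c}, L.~Rastelli and D.~Simmons-Duffin, ``Dispersive CFT sum rules,'' arXiv:2008.04931.

\bibitem{KZ} G.~P.~Korchemsky and A.~Zhiboedov, ``On the light-ray algebra in conformal field theories,'' arXiv:2109.13269.

\bibitem{KQR} P.~Kravchuk, J.~Qiao and S.~Rychkov, ``Distributions in CFT I. Cross-ratio space,'' arXiv:2001.08778; ``Distributions in CFT II. Minkowski space,'' arXiv:2104.02090.

\bibitem{Dobrev} V.~K.~Dobrev, G.~Mack, V.~B.~Petkova, S.~G.~Petrova and I.~T.~Todorov, \emph{Harmonic Analysis on the $n$-Dimensional Lorentz Group and Its Application to Conformal Quantum Field Theory}, Lect.\ Notes Phys.\ \textbf{63}, Springer, 1977.

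\bibitem{Metsaev} R.~R.~Metsaev, ``Massive totally symmetric fields in AdS$_d$,'' arXiv:hep-th/0312297.

\bibitem{PRER} D.~Pappadopulo, S.~Rychkov, J.~Espin and R.~Rattazzi, ``OPE convergence in conformal field theory,'' arXiv:1208.6449.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{AAR} G.~E.~Andrews, R.~Askey and R.~Roy, \emph{Special Functions}, Cambridge University Press, 1999.

\bibitem{FK} A.~L.~Fitzpatrick and J.~Kaplan, ``Unitarity and the holographic S-matrix,'' arXiv:1112.4845.

\bibitem{MRZ} D.~Maz\'a\v{c}, L.~Rastelli and X.~Zhou, ``A basis of analytic functionals for CFTs in general dimension,'' arXiv:1910.12855.

\bibitem{Paulos} M.~F.~Paulos, ``Analytic functional bootstrap for CFTs in $d>1$,'' arXiv:1910.08563.

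\bibitem{GZ} K.~Ghosh and Z.~Zheng, ``Bootstrapping 3D conformal field theories with product analytic functionals,'' arXiv:2608.06497.

\end{thebibliography}

\end{document}
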